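\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Endomorphisms of del Pezzo surfaces]{Endomorphisms of Singular del Pezzo Surfaces in Positive Characteristic}
\author{Claude}
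\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the klt del Pezzo surfaces of Picard number one, in characteristic $p>5$, which have a non-invertible endomorphism of degree prime to $p$. They are exactly the quotients of toric surfaces by finite groups of order prime to $p$ acting freely in codimension one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this article we determine which singular del Pezzo surfaces of Picard number one, over a field of characteristic $p>5$, have a non-invertible endomorphism of degree prime to $p$. We show that such an endomorphism imposes two inequalities. The first one, which comes from a logarithmic Chern number, produces curves of small degree. The second one bounds the singularities of a curve by its self-intersection.

A klt variety with a polarized endomorphism is expected to be a finite quotient of a toric fibration over an abelian variety (see~\cite{MYY}). Over the complex numbers, Nakayama~\cite{Nak20,Nak21} classified the normal projective surfaces with a non-invertible endomorphism, leaving aside the klt del Pezzo surfaces of Picard number one. Joshi~\cite{Jos} treated the Gorenstein ones, with one exception, by combining Bott vanishing with Riemann--Roch. The exception was then settled by Totaro~\cite{Tot}. These two works rest on the finite list of singularity types of Gorenstein del Pezzo surfaces, and there is no such list when the index is unbounded.

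In characteristic $p$ one has to rule out the Frobenius morphism. Nakayama proved that a smooth rational surface with a non-invertible endomorphism of degree prime to $p$ is toric, and that separability is not enough~\cite[Proposition 4.4 and Example 4.5]{Nak10}. Kawakami and Totaro~\cite{KT} proved that a polarized endomorphism of degree prime to $p$ implies Bott vanishing, and used this to characterize $\pp^3$ among smooth Fano threefolds of Picard number one in any characteristic. Our result concerns singular surfaces. We put no restriction on the index, the singularities may be quotients by non-reduced group schemes, and the endomorphism may be wildly ramified.

\begin{introthm}\label{main}
Let $X$ be a klt del Pezzo surface of Picard number one over an algebraically closed field of characteristic $p>5$. The following are equivalent:
\begin{enumerate}
\item $X$ has a surjective endomorphism whose degree is greater than one and prime to $p$;
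\item $X\simeq T/G$, where $T$ is a projective toric surface and $G$ is a finite group of order prime to $p$ acting freely in codimension one.
\end{enumerate}
In particular, if $(1)$ holds, the smooth locus of $X$ is simply connected, and $\Cl(X)$ is torsion free, then $X$ is a weighted projective plane.
\end{introthm}

We do not treat $p\leq 5$, where klt singularities need not be $F$-regular.

The proof goes as follows. After an \'etale cover of the smooth locus and some inseparable covers, we reach a surface with simply connected smooth locus and torsion free class group. In the main case this surface has Picard number one, and then it has at most three singular points. A variant of Bott vanishing gives a curve whose degree is controlled by the smallest local class group. By comparing this curve with its preimages under the iterates of the endomorphism we prove that it is plt, and it follows that the Cox ring is a polynomial ring. Wild ramification prevents us from making this comparison with the Hurwitz formula. We use instead residues of logarithmic $1$-forms: these are functions, so their orders are multiplicative under any finite map. Finally, we descend the toric structure along the inseparable covers.

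\section{Preliminaries}

Here we fix notation and state the results that we will quote. We work over an algebraically closed field $\kk$ of characteristic $p>5$. We refer to~\cite{Kol13} for singularities and to~\cite{Tan14} for the minimal model program of surfaces.

\begin{definition}
A {\em del Pezzo surface} is a normal projective klt surface $X$ with $-K_X$ ample. It is rational and $\qq$-factorial, its singularities are rational, and its cone of curves is polyhedral. We write $X^\circ$ for the smooth locus, $\pi\colon Y\to X$ for the minimal resolution, and $\Omega^{[j]}_X(M)$ for the reflexive hull of $\Omega^j_X\otimes\oo_X(M)$. Curves are irreducible and reduced. Fundamental groups and Euler numbers $e(\cdot)$ are the \'etale ones.
\end{definition}

The next theorem is contained in~\cite{Har98} and~\cite{LMM}.

\begin{theorem}\label{local}
A klt surface point $x\in X$ is strongly $F$-regular, and its complete local ring is $\kk[[y_1,y_2]]^{G_x}$, where $G_x\subset {\rm GL}_2$ is a finite linearly reductive group scheme acting freely outside the origin. One of the following holds:
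\begin{itemize}
\item $G_x$ is diagonal, so $x$ is toric and its resolution graph is a chain;
\item the graph is a star whose arms have determinants $(d_1,d_2,d_3)$ equal to $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and the image $\overline{G}_x$ of $G_x$ in ${\rm PGL}_2$ is dihedral of length $2d$, tetrahedral, octahedral or icosahedral, respectively.
\end{itemize}
The fundamental group of the punctured germ is finite of order prime to $p$, and its universal cover $Z_x$ is a toric germ.
\end{theorem}

\begin{notation}\label{diff}
The class group $\Cl_x$ of the completion at $x$ is the character group of $G_x$, and also the discriminant group of the exceptional lattice. We call its order $n_x$ the {\em order} of $x$. Local intersection numbers lie in $\frac1{n_x}\zz$ and induce a perfect pairing on $\Cl_x$ with values in $\qq/\zz$. At a toric point, an {\em axis} is a curve $\{y_i=0\}$ for some choice of semi-invariant coordinates.

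Let $\Gamma$ be a component of a reduced divisor $S$, with normalization $\widetilde\Gamma$. We write $(K_X+S)|_{\widetilde\Gamma}=K_{\widetilde\Gamma}+\Diff$. The pair $(X,S)$ is lc near $\Gamma$ if and only if all coefficients of $\Diff$ are at most one. By~\cite[Section 3.3]{Kol13}, there are three kinds of lc points $x\in\Gamma$:
\begin{itemize}
\item {\em plt points}: $x$ is toric, $S$ is an axis, and the coefficient is $1-1/n_x$;
\item {\em nodes}: $x$ is toric, $S$ is the union of both axes, and the coefficients are $1$;
\item {\em half-nodes}: $S$ has one branch, the coefficient is $1$, and $K_X+S$ is not Cartier.
\end{itemize}
At a point which is not plt, every branch has coefficient at least one. When $S=\Gamma$, we denote by $\delta_x$ the sum of the coefficients over $x$. Modulo $\zz$, it is the pairing of $K_X+\Gamma$ and $\Gamma$ in $\Cl_x$.
\end{notation}

\begin{lemma}\label{lattice}
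Let $X$ be a del Pezzo surface with $\Cl(X)$ torsion free. Then $\Cl(X)/\Pic(X)\simeq\bigoplus_x\Cl_x$, and the pairing $\Pic(X)\times\Cl(X)\to\zz$ is perfect.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Pic(Y)$ be spanned by the exceptional curves. We have $\Cl(X)=\Pic(Y)/\Lambda$, $\Pic(X)=\Lambda^\perp$ and $\bigoplus\Cl_x=\Lambda^*/\Lambda$. Both assertions hold because $\Lambda$ is a primitive sublattice of a unimodular lattice.
\end{proof}

\begin{lemma}\label{toric}
Let $X$ be a del Pezzo surface and let $B\sim-K_X$ be a cycle of rational curves with $(X,B)$ lc. If $\oo(X\setminus B)^*/\kk^*$ has rank at least two, then $X$ is toric.
\end{lemma}

\begin{proof}
The preimage of $B$ on $Y$ is an anticanonical cycle. After blowing up some of its nodes, $Y$ is obtained from a toric surface by blowing up smooth points of the boundary (see~\cite[Proposition 1.3]{GHK}, whose proof does not depend on the characteristic). A unit of $X\setminus B$ is then a multiple of a character, and it has order zero along any boundary component on which a point is blown up. So no point is blown up, and $X$ is toric.
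\end{proof}

\begin{definition}\label{adm}
We say that $(X,f)$ is {\em admissible} if $X$ is a del Pezzo surface and $f$ is a finite endomorphism with $f^*D\equiv qD$ for all divisors $D$, where $q\geq2$ is an integer prime to $p$. Then $f$ is separable of degree $q^2$. A curve $\Gamma$ is {\em totally invariant} if $f^{-m}(\Gamma)=\Gamma$ for some $m\geq1$. We will freely replace $f$ with an iterate, so that $f^*\Gamma=q\Gamma$.

If we only know that $f^*H\equiv qH$ for one ample divisor $H$, then an iterate of $f$ is admissible. Indeed, an iterate fixes the extremal rays of the cone of curves, and all eigenvalues of $f^*$ have modulus $q$ by the Hodge index theorem.
\end{definition}

We need the following case of~\cite[Theorems C and D]{KT}.

\begin{theorem}\label{bott}
If $(X,f)$ is admissible, then $X$ is globally $F$-regular, and $H^i(X,\Omega_X^{[j]}(A))=0$ for $i>0$, $j\geq0$ and every ample Weil divisor $A$.
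\end{theorem}

A polarized variety is globally $F$-regular if and only if its section ring is strongly $F$-regular~\cite[Proposition 5.3]{SS10}. We will apply the next theorem, due to~\cite{CRST} and~\cite{CR}, at the vertex of the cone.

\begin{theorem}\label{fsig}
Let $R$ be a strictly local, $F$-finite, strongly $F$-regular ring, with $F$-signature $s(R)\in(0,1]$. The fundamental group of its regular locus is finite of order prime to $p$. The cyclic cover defined by a divisor class of order $n$ is strongly $F$-regular with $F$-signature $n\,s(R)$, even if $p$ divides $n$.
\end{theorem}

The following theorem of Hwang and Keum~\cite{HK11,HK14} relies on the orbifold Bogomolov--Miyaoka--Yau inequality.

\begin{theorem}\label{hk}
Let $X$ be a complex klt del Pezzo surface of Picard number one with $H_1(X^\circ,\zz)=0$. If $X$ has at least four singular points, then one of them is not cyclic and $\pi_1(X^\circ)$ is the icosahedral group.
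\end{theorem}

We end this section with two ways of measuring the singularities of a curve.

\begin{definition}\label{beta}
Let $t\in\widetilde\Gamma$ lie over $x$. Let $\Gamma^\sharp$ be the preimage of $\Gamma$ in $Z_x$, and let $B$ be a branch of $\Gamma^\sharp$ lying over the branch $t$, with degree $h$. We set
\[
\beta(t)=\frac1h(\Gamma^\sharp-B)\cdot B\qquad\text{and}\qquad\beta(\Gamma)=\sum_t\beta(t).
\]
Since $h$ is prime to $p$, the different of $\Gamma^\sharp$ on $B$ has coefficient $h\Diff(t)-(h-1)$. This is at least $(\Gamma^\sharp-B)\cdot B$, so $\beta(t)\leq\Diff(t)$. On a del Pezzo surface, adjunction then gives $\beta(\Gamma)\leq\Gamma^2+2$.
\end{definition}

\begin{definition}\label{gap}
Assume that $\Gamma$ has one branch at $x$. Let $M$ be a Weil divisor not containing $\Gamma$. The {\em weight} of a section $\omega$ of $\Omega_X^{[1]}(-M)$ near $x$ is
\[
\ord(\omega|_{\widetilde\Gamma})+1-(M\cdot\Gamma)_x.
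\]
A number $\gamma>0$ is a {\em gap} of $\Gamma$ at $x$ if, for some $M$ with $\gamma+(M\cdot\Gamma)_x\in\zz$, no such section has weight $\gamma$.
\end{definition}

\begin{remark}\label{weights}
Suppose that $x$ is toric and $\Gamma$ is not an axis. We give $y_i$ the {\em value} $(\{y_i=0\}\cdot\Gamma)_x$ and extend this additively to monomials. A section of $\Omega_X^{[1]}(-M)$ has the form $g_1\,d\log\phi_1+g_2\,d\log\phi_2$. Here the $\phi_i$ are invariant Laurent monomials, and the $g_i$ are power series whose character is determined by $M$. The monomials of this character have value congruent to $-(M\cdot\Gamma)_x$ modulo $\zz$. The weight of the section is at least the smallest value of a monomial of $g_1$ or $g_2$. As the section has no residue along the axes, the constant monomial can appear only if $M$ is Cartier at $x$ and $p$ divides $n_x$.
\end{remark}

\section{Proof of the Classification}

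Before proving Theorem~\ref{main}, we observe that neither the condition on the degree nor the group $G$ can be dropped.

\begin{example}
The surface $\{z^2=y^3+s^5t\}\subset\pp(1,1,2,3)$ is defined over $\mathbb{F}_p$, so it has an endomorphism of degree $p^2$. It is not toric, because it has an $E_8$ point. It contains the affine plane $\{s\neq0\}$, so its smooth locus has no non-trivial Galois cover of degree prime to $p$.
\end{example}

\begin{example}
The quotient of $\pp^2$ by the quaternion group in ${\rm SL}_2\subset{\rm PGL}_3$ has a $D_4$ point, so it is not toric. It satisfies $(2)$, with $T=\pp(1,1,2)$ and $G=(\zz/2)^2$.
\end{example}

We first bound the singularities of curves (Lemmas~\ref{lc}--\ref{excess}), and then prove the inequality that produces curves (Lemma~\ref{count}). In characteristic zero the first lemma is due to Broustet and H\"oring~\cite{BH14}. The second one extends Nakayama's observation that negative curves are totally invariant.

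\begin{lemma}\label{lc}
Let $(X,f)$ be admissible and let $S$ be a reduced divisor with totally invariant components. Then $(X,S)$ is lc and $-(K_X+S)$ is pseudo-effective.
\end{lemma}

\begin{proof}
We have $K_X+S=f^*(K_X+S)+R$ with $R\geq0$, which gives the second assertion. Let $E$ be a divisor over $X$. As $\deg f^m$ is prime to $p$, some divisor $E'$ lying over $E$ under $f^m$ has ramification index $e$ and residue degree prime to $p$. The log discrepancies then satisfy
\[
e\,a(E;X,S)\geq a(E';X,S)\geq-\ord_{E'}S=-e\,q^{-m}\ord_ES.
\]
We conclude by letting $m$ go to infinity.
\end{proof}

\begin{lemma}\label{pairs}
Let $(X,f)$ be admissible. A curve $\Gamma$ with $\Gamma^2<\beta(\Gamma)$ is totally invariant.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be a component of $(f^m)^*\Gamma$, of multiplicity $e$ and of degree $d$ over $\Gamma$. Let $t'\in\widetilde\Gamma'$ map to $t\in\widetilde\Gamma$ with local degree $r$. The germ of $f^m$ lifts to a map $F$ between the local universal covers. Choose a branch $B'$ over $t'$, and let $B=F(B')$. Since $F^*B\geq eB'$, we have $F^*(\Gamma^\sharp-B)\leq F^*\Gamma^\sharp-eB'$. Intersecting with $B'$ gives
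\[
r\beta(t)\leq\big(((f^m)^*\Gamma-e\Gamma')\cdot\Gamma'\big)_{t'}+e\beta(t').
\]
Summing over $t'$, we obtain
\[
d\big(\beta(\Gamma)-\Gamma^2\big)\leq e\big(\beta(\Gamma')-\Gamma'^2\big)\leq2e.
\]
Now $d=q^m(K_X\cdot\Gamma')/(K_X\cdot\Gamma)$, so $e$ tends to infinity with $m$, uniformly in $\Gamma'$.

Consider any sequence of curves with $\Gamma_0=\Gamma$ and $f(\Gamma_{m+1})=\Gamma_m$. By the above, infinitely many $\Gamma_m$ lie in the ramification divisor of $f$. Hence some curve occurs infinitely often, so $\Gamma$ is periodic and the whole sequence lies in its cycle. As the sequence was arbitrary, $\Gamma$ is totally invariant.
\end{proof}

The first step in the next proof is a version of the duality for logarithmic residues of~\cite{GS14}.

\begin{lemma}\label{residue}
Let $(X,f)$ be admissible, and assume that $X$ has no negative curve. Then every gap $\gamma$ of a curve $\Gamma$ satisfies $\gamma\leq\Gamma^2$.
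\end{lemma}

\begin{proof}
Let $x$ and $M$ be as in Definition~\ref{gap}, let $j=\gamma+(M\cdot\Gamma)_x$, and let $t$ be a local parameter of $\widetilde\Gamma$ over $x$. Near $x$, consider the residue sequence
\[
0\to\Omega_X^{[1]}(M)\to\Omega_X^{[1]}(\log\Gamma)(M)\to\mathcal{R}\to0,\qquad\mathcal{R}\subset\kk(\Gamma).
\]
The middle term is Cohen--Macaulay. So applying $\mathcal{H}om(-,\omega_X)$ gives a surjection
\[
\Omega_X^{[1]}(-M)\to\mathcal{E}xt^1(\mathcal{R},\omega_X)=\mathcal{H}om(\mathcal{R},\omega_\Gamma),
\]
which is the restriction of forms up to sign. If all elements of $\mathcal{R}$ had order greater than $-j$, then $t^{j-1}dt$ would lie in the target, and $\gamma$ would be a weight. Thus there is a local section $\omega$ of $\Omega_X^{[1]}(\log\Gamma)(M)$ whose residue $g$ has order at most $-j$.

Let $D$ be the reduced preimage of $\Gamma$ under $f^m$. As $\deg f^m$ is prime to $p$, some component $\Gamma'$ of $(f^m)^*\Gamma$ has multiplicity $e$ prime to $p$. Let $d$ be its degree over $\Gamma$. Since $\Cl(X)/\Pic(X)$ is finite, there is an effective divisor $D_0$, not containing $\Gamma'$, such that $P=D+D_0$ is Cartier and the class of $D_0$ lies in a finite set independent of $m$. Fix a Cartier divisor $H$ with $T_X(H)$ globally generated, and choose a section $\xi$ of $T_X(H)$ which is not tangent to $\Gamma'$. Applying $\xi$ to local equations of $P$ gives a non-zero section $s$ of $\oo_X(P+H)|_{\Gamma'}$.

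Near $f^{-m}(x)$, the contraction of $\xi$ with $(f^m)^*\omega$ is a section of $\oo_X(P+H+(f^m)^*M)$. Its restriction to $\Gamma'$ is $e\cdot(f^m)^*g\cdot s$, which is not zero. So at a point of $\widetilde\Gamma'$ over $x$, with local degree $r$ over $\widetilde\Gamma$, we have
\[
-rj+\ord(s)+r(M\cdot\Gamma)_x\geq0,
\]
that is, $\ord(s)\geq r\gamma$. Since $\Gamma'$ is nef and $D\leq(f^m)^*\Gamma$, summing over these points gives
\[
d\gamma\leq(P+H)\cdot\Gamma'\leq d\,\Gamma^2+d\,q^{-m}(D_0+H)\cdot\Gamma.
\]
We conclude by letting $m$ go to infinity.
\end{proof}

\begin{lemma}\label{excess}
Let $(X,f)$ be admissible with $\Cl(X)\simeq\zz$. Let $x$ be a point of order $n\geq2$, and let $\Gamma$ be a curve with one branch at $x$ which generates $\Cl_x$. If $\sigma=\delta_x-1\geq0$, then $\sigma\geq1/n$ and
\[
\Gamma^2\geq\min\{\sigma,2/n\}.
\]
\end{lemma}

\begin{proof}
If $\sigma=0$, then $x$ is a half-node. But then $K_X+\Gamma$ pairs trivially with a generator of $\Cl_x$, so it is Cartier at $x$, a contradiction. Thus $\sigma\geq1/n$, and $\Gamma$ is not totally invariant by Lemma~\ref{lc}. By Lemmas~\ref{pairs} and~\ref{residue}, it suffices to show that $\beta(\Gamma)$, or some gap, is at least $\min\{\sigma,2/n\}$. Every local class comes from a global divisor by Lemma~\ref{lattice}. There are three cases.
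\begin{itemize}
\item The point $x$ is toric:\\
Let $u_1/n\leq u_2/n$ be the values of $y_1$ and $y_2$. The $u_i$ are prime to $n$, and the character of a monomial is determined by its value modulo $\zz$. If $u_1=1$, the equation of $\Gamma$ is a coordinate and $x$ is plt, so $u_1\geq2$. We apply Remark~\ref{weights} to the numbers $1/n$, $2/n$ and $3/n$. The constant monomial plays no role for them, as $p>3$.

If $u_1\geq3$, then $2/n$ is a gap. Suppose that $u_1=2$. While $u_2$ is even, we can increase it by subtracting from $y_2$ a multiple of $y_1^{u_2/2}$. This stops because $\Gamma$ is not an axis, so we may assume that $u_2$ is odd. If $u_2\geq5$, then $3/n$ is a gap. If $u_2=3$, then $1/n$ is a gap. In this last case $\Gamma$ is transverse to the exceptional curve of the blow up with weights $\frac1n(2,3)$, which gives $\sigma=(6-5)/n$.

\item The point $x$ is not toric and $p$ does not divide the length of $\overline G_x$:\\
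Extract only the central curve $E$. Then $E^2=-n/(d_1d_2d_3)$, and the strict transform of $\Gamma$ meets $E$ at one point, of order $d_0\in\{1,d_1,d_2,d_3\}$. Write $\Gamma\cdot E=m/d_0$. On the local cover with group $\overline G_x$ this point has $|\overline G_x|/d_0$ preimages. Counting only the pairs of branches through distinct preimages, we get
\[
\beta(\Gamma)\geq\left(1-\frac{d_0}{|\overline G_x|}\right)\frac{(\Gamma\cdot E)^2}{-E^2}
=\frac1n\left(1-\frac{d_0}{|\overline G_x|}\right)\frac{m^2d_1d_2d_3}{d_0^2}.
\]
For the types $(2,3,d_3)$, the right side is at least $2/n$ unless $m=1$ and $d_0=d_3$. In that situation it is $\frac{3}{2n}$, $\frac{5}{4n}$ or $\frac{11}{10n}$. Moreover, $E+\Gamma$ then has a node and $(K+E+\Gamma)\cdot E=1/6$, so $\sigma=(\Gamma\cdot E)/(-6E^2)=1/n$.

For the type $(2,2,d)$, the number $d$ is odd since $\Cl_x$ is cyclic. The diagonal subgroup of $G_x$ defines a toric double cover $Z$. As $\Gamma$ generates $\Cl_x$, its preimage in $Z$ has one branch. The point of order $d$ on $E$ has two preimages in the induced cover, so $d_0\leq2$. Hence $\beta(\Gamma)\geq(d-1)/n\geq2/n$.

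\item The point $x$ has type $(2,2,d)$ and $p$ divides $d$:\\
As before, $d$ is odd and the preimage of $\Gamma$ in $Z$ has one branch. Also, $n=-4dE^2$ is divisible by $4$. We apply Remark~\ref{weights} on $Z$, dividing values and weights by two, so that the congruences hold modulo $\frac12\zz$. The covering involution exchanges the axes, so $y_1$ and $y_2$ have the same value $\alpha$. The character of $y_1^iy_2^j$ comes from $\Cl_x$ exactly when $i\equiv j$ modulo $d$. In particular $2\alpha$ and $d\alpha$, and hence $\alpha$, lie in $\frac1n\zz$.

A form of weight $3/n$ would require such a monomial with $(i+j)\alpha\leq3/n$ and $(i+j)\alpha\equiv3/n$ modulo $\frac12\zz$. The inequality forces $i=j$, as $d\geq7$. The congruence is then impossible, as $4$ divides $n$. So $3/n$ is a gap.\qedhere
\end{itemize}
\end{proof}

For the next lemma we adapt the trace argument of~\cite{KT} to a subsheaf of the reflexive differentials. The full sheaf gives a weaker inequality when some $G_x$ is not reduced.

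\begin{lemma}\label{count}
Let $(X,f)$ be admissible. Let $S$ be a reduced divisor, possibly zero, with smooth totally invariant components and no half-nodes. Set $U=X\setminus S$, and let $A$ be an ample $\qq$-divisor which is integral on $U$. Let $B\subset Y$ be the union of $\pi^{-1}(S)$ and the exceptional curves, and set $N=\lceil\pi^*A\rceil-B$ and $\mathcal{G}=\Omega^1_Y(\log B)(N)$. Then
\[
h^0(\lceil A\rceil-S)+h^0(K_X+\lceil A\rceil)\geq e(U)-\#\{x\in U\mid A\text{ is not Cartier at }x\}+h^0(\mathcal{G}).
\]
\end{lemma}

\begin{proof}
First we show that $R^1\pi_*\mathcal{G}=0$. Over a toric singular point we may assume that $S$ and $A$ are toric. A character $m$ defines a linear function $\ell=\langle m,\cdot\rangle+\ord_{(\cdot)}A$ on the cone. It fails to be a section of $\oo(N)$ along the rays of $B$ where $\ell\leq0$, and along the other rays where $\ell<0$. These rays are consecutive, so $R^1\pi_*\oo(N)=0$. There is a residue sequence
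\[
0\to\mathcal{G}\to\oo(N)^{\oplus2}\to\bigoplus_D\oo_D(N)\to0,
\]
where $D$ runs over the axes not contained in $B$. A monomial section of $\oo_D(N)$ has $\ell=0$ on the ray of $D$ and $\ell>0$ on the next ray, hence on all other rays. So the last map is surjective on sections, and the vanishing follows.

The derived push-forward of $\mathcal{G}$ does not depend on the toroidal model used to define it. For a toroidal modification this follows from the argument just given for $\oo(N)$. Under the blow up of a smooth point of $B$, the divisor $N$ pulls back and the logarithmic cotangent sheaf changes by $\oo_{\pp^1}(-1)$. Now let $x$ be a non-toric point. The normalization of $Y$ in $Z_x$ is a tame toroidal cover, and $\mathcal{G}$ is the invariant part of the corresponding sheaf on it. So the vanishing at $x$ follows from the vanishing for $Z_x$.

Next we show that $\mathcal{F}(A)=\pi_*\mathcal{G}$ has no $H^1$. Write $\ord_E^{\log}$ for the order of a $1$-form as a rational section of $\Omega^1(\log E)$. A rational $1$-form $\omega$ is a section of $\mathcal{F}(A)$ if and only if it is a section of $\Omega^{[1]}_X(A)$ on $U$ and
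\[
\ord^{\log}_E\omega+\ord_EA>0
\]
for all components $E$ of $S$ and all exceptional divisors $E$ over $X$. These conditions are preserved by pull-back. The displayed one says that $\omega\wedge\eta$ is regular along $E$ whenever $\ord_E^{\log}\eta\geq\ord_EA$, and the other one has a similar description. Since $\Tr(\omega\wedge f^*\eta)=\Tr(\omega)\wedge\eta$ and the trace preserves regular $2$-forms, the conditions are also preserved by the trace. As $\deg f$ is invertible in $\kk$, the sheaf $\mathcal{F}(A)$ is a direct summand of $f^m_*\mathcal{F}((f^m)^*A)$. The divisors $(f^m)^*A\equiv q^mA$ fall into finitely many classes modulo Cartier divisors. So the latter sheaf has no $H^1$ for large $m$, by Fujita vanishing.

We deduce that $\chi(\mathcal{G})\geq h^0(\mathcal{G})$. By Riemann--Roch,
\[
\chi(N)-\chi(\mathcal{G})+\chi(K_Y+B+N)=c_2(\Omega^1_Y(\log B))=e(U)-\#{\rm Sing}(U).
\]
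The push-forwards of $\oo(N)$ and $\oo(K_Y+B+N)$ have finite colength in $\oo_X(\lceil A\rceil-S)$ and $\oo_X(K_X+\lceil A\rceil)$. The first colength is positive at each singular point of $U$ where $A$ is Cartier. These two sheaves on $X$ have no $H^2$, by Serre duality and Lemma~\ref{lc}. The inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume $(2)$. The Cox ring of $T$ is a polynomial ring. Its automorphisms which lift elements of $G$ form an extension of $G$ by ${\rm Hom}(\Cl(T),\kk^*)$. This extension contains a finite group $F$ of order prime to $p$ mapping onto $G$. By Maschke's theorem, we can write the spectrum of the Cox ring as a representation $V=\bigoplus V_\chi$ of $F$, graded by $\Cl(T)$, whose summands are permuted by $F$.

Take a large $q\equiv1$ modulo $p|F|$. Consider the homogeneous maps $\phi_\chi\colon V_\chi\to V_\chi$ of degree $q$ which commute with the stabilizer of $\chi$. For $v\neq0$ in $V_\chi$, let $V_v\subset V_\chi$ be the eigenspace containing $v$ for the stabilizer of the line $\kk v$. By interpolation and averaging, $\phi_\chi(v)$ can be any vector of $V_v$. There are finitely many spaces $V_v$, and $\dim\pp(V_v)<\dim V_v$, so a general $\phi_\chi$ vanishes only at the origin. We choose such a map for one $\chi$ in each orbit and transport it by $F$. The product of these maps induces an endomorphism of $T$ of degree $q^2$ commuting with $G$. This proves $(1)$.

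From now on we assume $(1)$, so $(X,f)$ is admissible. By Theorems~\ref{bott} and~\ref{fsig}, the group $G=\pi_1(X^\circ)$ is finite of order prime to $p$. Let $X_0\to X$ be the corresponding cover. Then $X_0$ is a del Pezzo surface, $f$ lifts to it by purity, and an iterate of the lift is admissible. We must prove that $X_0$ is toric.

The torsion of $\Cl(X_0)$ is a finite $p$-group. Since $f_*f^*=q^2$, we may assume that $f^*$ is the identity on it. A class $D$ of order $p$ defines a purely inseparable cover
\[
X_1={\rm Spec}\bigoplus_{i=0}^{p-1}\oo_{X_0}(iD)\longrightarrow X_0.
\]
By Theorem~\ref{fsig} the surface $X_1$ is globally $F$-regular, so it is normal and klt. Its canonical class is numerically the pull-back of $K_{X_0}$, and $\pi_1(X_1^\circ)$ is trivial by purity and topological invariance. The map $f$ lifts to $X_1$ and commutes with the action of $\mu_p$.

We repeat this construction. The process stops, because each step multiplies the $F$-signature of the cone by $p$. We proceed in rounds, each of which uses a basis of the subgroup $\Cl[p]$ of the current surface. The result of a round does not depend on the basis, so $G$ acts on it. We obtain a tower
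\[
W=X_s\to\dots\to X_1\to X_0
\]
such that $(W,f)$ is admissible, $W^\circ$ is simply connected, and $\Cl(W)$ is torsion free. Moreover, every $G$-invariant divisor on $W$ is numerically proportional to $K_W$. The theorem follows from four claims, of which the first is used to prove the next two.

\begin{claim}\label{cycle}
If $W$ has a reduced divisor $S\equiv-K_W$ with totally invariant components, then $W$ is toric.
\end{claim}

\begin{claim}\label{high}
If $W$ has Picard number at least two, then it is toric.
\end{claim}

\begin{claim}\label{one}
If $W$ has Picard number one, then it is toric.
\end{claim}

\begin{claim}\label{descent}
If $X_{i+1}$ is toric, then so is $X_i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cycle}]
For related statements in characteristic zero, see~\cite{Nak20} and~\cite{MYY}. The pair $(W,S)$ is lc and $K_W+S\sim0$. So the connected curve $S$ is either smooth of genus one or a cycle of rational curves. By the ramification formula, $f^m$ is \'etale in codimension one outside $S$. Along $S$ it is tame, since the ramification index and the residue degree are $q^m$.

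Let $W'\to W$ be the Galois closure of $f^m$, with group $H$. By Abhyankar's lemma this cover is toric, with abelian local groups, over each point of $S$. The preimage $S'$ of $S$ is connected, so it is again a smooth curve or a cycle. Since $W^\circ$ is simply connected, $H$ is generated by the inertia groups of the components of $S'$, which are cyclic of order $q^m$. As $|H|\geq q^{2m}$, the curve $S'$ is not smooth.

An element which fixes one component of a cycle pointwise fixes all the nodes. So $H$ fixes a node, and therefore it is abelian of exponent $q^m$. Let $r$ be the rank of $\oo(W\setminus S)^*/\kk^*$. Kummer theory gives
\[
q^{2m}\leq|H|\leq q^{rm}\,|\Cl(W\setminus S)_{\rm tors}|
\]
for all $m$. Thus $r\geq2$, and Lemma~\ref{toric} applies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{high}]
Let $\pi\colon Y\to W$ be the minimal resolution. We distinguish two cases.

\smallskip
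\noindent$\bullet$ The surface $W$ has negative curves:

Their sum $S$ is $G$-invariant, hence ample, and its components are totally invariant by Lemma~\ref{pairs}. By Lemma~\ref{lc} and Claim~\ref{cycle}, we may assume that $M=-(K_W+S)$ is ample. Then the different has degree less than two on each component of $S$. So $S=S_1+S_2$ is the union of two smooth rational curves meeting at one node. Each $S_i$ contains at most one more singular point $x_i$ of $W$, which is plt of order $n_i$. If there is none, we choose a smooth point $x_i$. The Picard number is two, since otherwise $W$ would have at least three negative curves. Hence $U=W\setminus S$ has $e(U)=1$.

Let $\Sigma\subset\Pic(Y)$ be spanned by the components of the chain $\pi^{-1}(S)$. Suppose that some $L\notin\Sigma$ has a multiple in $\Sigma$. Then $\pi_*L$ is Cartier on $U$, and $A_0=\pi_*L-c_1S_1-c_2S_2\equiv0$ for some rational numbers $c_i$. These are not both integers, since $\Cl(W)$ is torsion free. For $A=A_0+\epsilon S$ with $0<\epsilon\ll1$, the divisors $\lceil A\rceil-S=\lfloor A_0\rfloor$ and $K_W+\lceil A\rceil=\lfloor A_0\rfloor-M$ have no sections. This contradicts Lemma~\ref{count}. So $\Sigma$ is primitive.

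Consequently, there is a divisor on $Y$ of degree one on the end of the chain lying on the side of $x_i$, and of degree zero on the other components. Let $L_i$ be its image on $W$. It has the class of the second axis at $x_i$, it is Cartier elsewhere along $S$, and
\[
L_i\cdot S_i=1/n_i,\qquad L_i\cdot S_j=0\quad\text{for }j\neq i.
\]
Thus $L_i$ is nef, and $H^1(L_i-S)=H^1(K_W+M+L_i)=0$ by Theorem~\ref{bott}. Lifting a section from $S$, we find $D_i\in|L_i|$ which meets $S$ only at $x_i$. Since $S$ is ample and $D_i\cdot S=1/n_i$, the divisor $D_i$ is prime and $S+D_i$ has a node at $x_i$.

The divisor $B=S+D_1+D_2$ is anticanonical, as we see by intersecting with $S_1$ and $S_2$. The curves $D_1$ and $D_2$ meet, being nef and not proportional. By adjunction on them, $(W,B)$ is lc and $B$ is a cycle. As $B$ has four components, Lemma~\ref{toric} applies.

\smallskip
\noindent$\bullet$ The surface $W$ has no negative curves:

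Then there is a $\pp^1$-fibration $W\to\pp^1$ with irreducible fibers. Let $\Gamma$ be a reduced fiber through a singular point. Its strict transform is the only $(-1)$-curve of the corresponding fiber of $Y$. So this fiber of $Y$ is obtained from a smooth one by blowing up a point, then the node, and from then on always a point of the last exceptional curve. We show that all these later centers are nodes.

Otherwise, the first center which is not a node lies on a curve $C$ of multiplicity $r\geq2$, and the two chains attached to $C$ at that stage both have determinant $r$. Let $x\in\Gamma$ be the image of $C$.

Suppose that $r\geq3$. By Theorem~\ref{local}, the point $x$ is toric and $\Gamma$ meets $C$ transversally. Its order is $n=r^2(-C^2-1)$, and both $y_i$ have value $r/n$. There are $r$ characters whose monomials have value congruent to $r/n$, and one of them contains neither $y_1$ nor $y_2$. So $r/n$ is a gap, contradicting Lemma~\ref{residue}.

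Suppose that $r=2$. Take a double cover of the base branched under $\Gamma$. It induces a cover which is \'etale on the punctured germ at $x$. The preimage of $C$ is connected, whereas the center on $C$ has two preimages. Hence $\Gamma$ splits into two branches and $\beta(\Gamma)>0=\Gamma^2$. The same holds for the translates of $\Gamma$ under $G$. So their union $S$ is an ample divisor with totally invariant components. The point $x$ must be a half-node of $S$, and $\Gamma$ also meets another component of $S$. Thus $(K_W+S)\cdot\Gamma\geq0$. By Lemma~\ref{lc} and $G$-invariance we get $K_W+S\sim0$, which is impossible at a half-node.

So the singular fibers of $Y$ are toric chains. Let $m_i\geq2$ be the multiplicities of the corresponding fibers of $W$. They are pairwise coprime, as $\Cl(W)$ is torsion free. The contribution of each chain to $K_W^2$ can be computed on a toric surface, and we get
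\[
0<K_W^2=8-4\sum_i\left(1-\frac1{m_i}\right).
\]
Hence there are at most two such fibers, or else the $m_i$ are $2,3,5$. In the latter case the icosahedral cover of $\pp^1$ would induce a non-trivial cover of $W^\circ$.

If $Y$ is not $\pp^1\times\pp^1$, it has a negative section, which meets an end of each chain. Contracting each chain to this end, we obtain $\mathbb{F}_n$ with $n\geq1$, and at most two marked points outside the negative section. They lie on a section disjoint from it. The two sections and two fibers form a toric boundary, and $Y$ is obtained by blowing up nodes. So $Y$ and $W$ are toric.
\end{proof}

\begin{proof}[Proof of Claim~\ref{one}]
We start by bounding the number of singular points. Let $E$ be the exceptional divisor of the minimal resolution $Y\to W$. The dual of $H^2(T_Y(-\log E))$ is contained in
\[
H^0(\Omega_W^{[1]}(K_W))=H^2(\Omega_W^{[1]}(-K_W))^*,
\]
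which is zero by Theorem~\ref{bott}. Since also $H^2(\oo_Y)=0$, the pair $(Y,E)$ lifts projectively to the Witt vectors. The geometric generic fiber has the same Picard lattice. Contracting the lift of $E$ thus gives a del Pezzo surface in characteristic zero with the same resolution graphs and with class group $\zz$. In particular, the first homology group of its smooth locus vanishes. By specialization~\cite[Expos\'e XIII]{SGA1}, that smooth locus has no non-trivial Galois cover of degree prime to $p$. As $p>5$, Theorem~\ref{hk} shows that $W$ has at most three singular points.

Adding smooth points if necessary, we call them $x_a,x_b,x_c$, with orders $a\leq b\leq c$. Let $A$ be the ample generator of $\Cl(W)$. By Lemma~\ref{lattice}, the orders are pairwise coprime and $A^2=1/(abc)$. Write $-K_W\sim wA$ and $h(k)=h^0(kA)$. Since $e(W)=3$, Lemma~\ref{count} gives
\begin{equation}\label{sections}
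h(k)+h(k-w)\geq\#\{x\in\{x_a,x_b,x_c\}\mid n_x\text{ divides }k\}\qquad\text{for }k\geq1.
\end{equation}
If a curve $\Gamma\sim kA$ has geometric genus $g$, we say that it has {\em degree} $k$, and adjunction reads
\begin{equation}\label{adj}
\theta:=\frac{k(k-w)}{abc}=2g-2+\sum_x\delta_x.
\end{equation}
We call $x$ {\em special} if $\delta_x>0$. A point is special if its order does not divide $k$. A special point whose order divides $k$ is not plt.

Call $\Gamma$ {\em good} if it is a plt rational curve of degree $a$ with no special points other than $x_b$ and $x_c$. Suppose that such a curve exists. Then $A|_\Gamma$ is a $\qq$-divisor on $\pp^1$ of the form $\frac ub[0]+\frac vc[\infty]$ with $uc+vb=1$. Its section ring is a polynomial ring with generators of degrees $b$ and $c$. By Theorem~\ref{bott} and Serre duality, $H^1(kA)=0$ for all $k\in\zz$. So this polynomial ring is the quotient of $\bigoplus H^0(kA)$ by the equation of $\Gamma$. It follows that $W\simeq\pp(a,b,c)$. We now go through four cases.

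\smallskip
\noindent$\bullet$ We have $b>1$, and there is a curve $\Gamma$ of degree $k\leq a$:

Here $a<b<c$, the points $x_b$ and $x_c$ are special, and $\theta\leq(a-1)/(bc)\leq1/10$. By~\eqref{adj}, $g=0$ and $\Gamma$ has one branch at every point. If there were three special points, not all of them plt, then $\theta\geq-1+\frac12+\frac23=\frac16$, which is too large.

Suppose that there are three plt special points. Then $k<a$ and $\theta=1-\frac1a-\frac1b-\frac1c\leq\frac1{10}$. This forces $a=2$ and $k=1$, so $\theta\leq0$. Hence $(a,b,c)=(2,3,5)$ and $w=2$. The strict transform of $\Gamma$ has self-intersection
\[
\frac1{30}-\frac12-\frac{i}{3}-\frac{j}{5}\in\zz,
\]
where $x_b$ and $x_c$ have types $\frac13(1,i)$ and $\frac15(1,j)$. This gives $i=j=1$. So $Y$ has Picard number four, and $6=K_Y^2\leq K_W^2=4/30$, which is absurd.

Thus only $x_b$ and $x_c$ are special, and $k=a$. The curve $\Gamma$ generates both local class groups, and $\Gamma^2=a/(bc)<1/c$. By Lemma~\ref{excess} it is plt, and therefore good.

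\smallskip
\noindent$\bullet$ We have $b>1$, and there is no curve of degree at most $a$:

We show that this cannot happen. Taking $k=a$ in~\eqref{sections} gives $w=a$. Riemann--Roch for the Cartier divisor $abcA$ shows that $abc-w$ is even. So $b$ and $c$ are odd, and $c\geq5$.

Let $k=\min\{2a,b\}$. As $h(k-a)=0$, inequality~\eqref{sections} gives a divisor $\Gamma$ of degree $k$, and it must be prime. Let $x=x_b$ if $k=2a$, and let $x=x_a$ if $k=b$. In both cases $n_x\geq2$, and $\Gamma$ generates the class groups at $x$ and at $x_c$. Moreover,
\[
0<\theta<\frac1c\qquad\text{and}\qquad\Gamma^2=\theta+\frac{k}{bc}\leq\theta+\frac1c<\frac2c.
\]
A further special point or a further branch would give $\theta\geq-1+\frac12+\frac45>\frac1c$. So $g=0$ and $\theta=\delta_x+\delta_{x_c}-2$.

By the bounds on $\theta$ and the first part of Lemma~\ref{excess}, exactly one of the two points is plt. Let $n'$ be its order. At the other point $\sigma=\theta+1/n'$, and Lemma~\ref{excess} gives $\sigma\leq\Gamma^2$. This forces $n'=c$ and $k=b$. But then $\sigma=b/(ac)$ lies in $\frac1a\zz$, a contradiction.

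\smallskip
\noindent$\bullet$ We have $a=b=1<c$:

By~\eqref{sections} there is a curve $\Gamma$ of degree one, and $\theta\leq0$. Since $x_c$ is special, $g=0$. At any other special point $K_W+\Gamma$ would be Cartier, so $\delta_x\geq2$. This is impossible by~\eqref{adj}.

If $\Gamma$ has more than one branch at $x_c$, then it has a node there and $w=1$. In this case $\beta(\Gamma)\geq2/c>\Gamma^2$, and we conclude by Lemma~\ref{pairs} and Claim~\ref{cycle}.

If $\Gamma$ has one branch and is not good, then Lemma~\ref{excess} gives $\sigma=1/c$, that is, $w=c$. So $K_W$ is Cartier, $K_Y^2=c\geq2$, and $h(1)\geq2$ by~\eqref{sections}. The strict transform $C$ of a general curve of degree one has $C^2\geq0$ and $K_Y\cdot C=-1$. By parity $C^2\geq1$, which contradicts the Hodge index theorem.

\smallskip
\noindent$\bullet$ We have $c=1$:

All singular points have type $E_8$. If there are $\nu$ of them, then $w^2=9-8\nu$. So either $W\simeq\pp^2$, or $W$ has degree one and one $E_8$ point. In the second case its Weierstrass equation can be written as
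\[
z^2=y^3+\lambda s^4y+s^5t\qquad\text{in }\pp(1,1,2,3).
\]
If $\lambda\neq0$, there is a nodal anticanonical curve $\Gamma$, and $\beta(\Gamma)=2>\Gamma^2$. By Lemma~\ref{pairs} and Claim~\ref{cycle}, $W$ would be toric, which is impossible. If $\lambda=0$, then $\mathbb{G}_m$ acts non-trivially on $W$. This gives a non-zero section of $T_Y(-\log E)$, which is the sheaf $\mathcal{G}$ of Lemma~\ref{count} for $A=-K_W$. That lemma then says that $2+1\geq3+1$, which is false.
\end{proof}

\begin{proof}[Proof of Claim~\ref{descent}]
Write $T=X_{i+1}$. The action of $\mu_p$ is given by a vector field $\partial$ with $\partial^p=\partial$, which commutes with $f^*$. Decompose $\partial$ into homogeneous fields $\chi^m\partial_n$ for the torus. Such a field is regular along the divisor of a ray $e$ exactly when $\langle m,e\rangle\geq0$, or when $\langle m,e\rangle=-1$ and $n\in\kk e$.

Suppose that some non-zero component of $\partial$ has $\langle m,e\rangle=-1$ on more than one ray. Then this happens on two adjacent rays, which are proportional modulo $p$. They define a point $x\in T$ with equation $uv=z^\ell$, where $z=\chi^{-m}$ and $p$ divides $\ell$, and $\partial z$ is a unit at $x$.

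At a smooth point of $f^{-j}(x)$, the pull-backs of $u$ and $v$ would be coprime non-units. So the pull-back of $z$ would vanish to order two. This is impossible, because its image under $\partial$ is a unit. Hence the backward orbit of $x$ is finite, and we may assume that $f^{-1}(x)=\{x\}$. The local degree of $f$ at $x$ is then $q^2$.

Since $\partial(uv)=0$, both $\partial u$ and $\partial v$ vanish at $x$. As $\partial(f^*z)$ is a unit, $z$ appears in the linear part of $f^*z$. Write $u=y_1^\ell$, $v=y_2^\ell$ and $z=y_1y_2$. By unique factorization in $\kk[[y_1,y_2]]$, we have $f^*u=g_1^\ell$, $f^*v=g_2^\ell$ and $f^*z=g_1g_2$ up to units. The leading term of $g_1g_2$ is a multiple of $y_1y_2$, so $g_1$ and $g_2$ are coordinates. The local degree is therefore one, a contradiction.

Thus every component of $\partial$ is tangent to the torus or to a root subgroup. So $\partial$ is a semisimple element of the Lie algebra of the linear algebraic group ${\rm Aut}^0(T)_{\rm red}$. By~\cite[Proposition 11.8]{Bor}, it is tangent to a maximal torus. This torus has a dense orbit and contains $\mu_p$. Hence $X_i=T/\mu_p$ is toric.
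\end{proof}

By Claims~\ref{high} and~\ref{one} the surface $W$ is toric, and by Claim~\ref{descent} so is $X_0$. Since $X=X_0/G$, this proves $(2)$. The last assertion of the theorem holds because a projective toric surface with class group $\zz$ is a weighted projective plane.
\end{proof}

\end{document}
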